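# Update or Wait Without a Delay Model: A Universally Optimal Policy and Sharp Prophet Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Uysal-Biyikoglu, Yates, Koksal and Shroff found the waiting policy that minimizes a nondecreasing age penalty when the delays form a known Markov chain. We construct one policy that uses no knowledge of the delay law and is optimal for every stationary ergodic delay process satisfying their moment condition. It is optimal almost surely, meets the rate constraint at every step, and allows nonmonotone penalties and unbounded waits. For concave penalties, its cost is at most $3\sqrt3/4$ times that of a scheduler that knows all future delays, and at most $4/3$ times under a rate constraint. Both constants are best possible.

## 1. The problem and previous results

Update $i$ has delay $Y_i\ge0$. After its delivery, the source waits a finite time $Z_i\in[0,M]$ and then sends update $i+1$. The delays do not depend on the waits. Deliveries occur at $D_0=0$ and $D_{i+1}=D_i+Z_i+Y_{i+1}$. The age on $[D_i,D_{i+1})$ is $\Delta(t)=Y_i+t-D_i$.

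For a penalty $g$, put $G(x)=\int_0^xg$ and
$$q_i(z)=G(Y_i+z+Y_{i+1})-G(Y_i),\qquad C_n=\sum_{i<n}q_i(Z_i),\qquad T_n=\sum_{i<n}(Y_i+Z_i).$$
Thus $C_n=\int_0^{D_n}g(\Delta(t))\,dt$ and $D_n=T_n+Y_n-Y_0$.

A policy is *causal* if $Z_i$ depends only on $Y_0,\dots,Y_i$ and an independent random seed. With $r=1/f_{\max}\in[0,M)$, the problem of [1] is to find a causal policy that solves
$$\text{minimize }\ \limsup_n\frac{\mathbb EC_n}{\mathbb ET_n}\quad\text{subject to}\quad\liminf_n\frac{\mathbb ET_n}{n}\ge r.\tag{1}$$

**Known delay law.** Extending Yates [2], the main theorem of [1] solves (1) for stationary ergodic Markov delays, nondecreasing $g\ge0$, $M<\infty$ and $\mathbb Eq_0(M)<\infty$. Sun and Cyr [3] allow $M=\infty$ for i.i.d. delays. Nonmonotone penalties are treated by Shisher and Sun [4] for i.i.d. delays, and by Ari et al. [5] for bounded penalties and delays driven by a finite Markov chain.

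**Unknown delay law.** Tsai and Wang [6] and Tang et al. [7] learn the optimal policy for i.i.d. delays; see also [8]. For linear age, bounded delays and $r=0$, Tang et al. obtain the optimal gap $O(\log n/n)$. For $r>0$ they prove feasibility. Vidal et al. [9] evaluate policy-gradient methods numerically on correlated delays. For general constrained renewal problems with i.i.d. inputs and exponential moments, Wei and Neely [10] obtain $\varepsilon$-optimality.

To our knowledge, no policy has been proved optimal for (1) with an unknown general-state Markov law, let alone an arbitrary stationary ergodic law. We also know of no sharp comparison with clairvoyant scheduling in this model.

## 2. New results

Let $g\ge0$ be Borel and locally integrable. Assume one of the following:

- **(I)** $M<\infty$.
- **(II)** $M=\infty$ and $g(x)\to\infty$ as $x\to\infty$.
- **(III)** $M=\infty$ and $g$ is bounded.

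This covers every nondecreasing $g\ge0$ for every $M$.

Call the delays *admissible* if they are stationary and ergodic, $0<\mathbb EY_0<\infty$, and $\mathbb Eq_0(z)<\infty$ for every finite $z\in[0,M]$. For $M<\infty$, these are the assumptions of [1] without the Markov property.

Extend the delays to a two-sided stationary process and let $\mathcal F_i=\sigma(Y_h:h\le i)$. Let $\mathcal K$ be the convex hull of the pairs $(\mathbb Eq_0(Z),\mathbb E[Y_0+Z])$, where $Z\in[0,M]$ is bounded and $\mathcal F_0$-measurable. Define
$$\rho^*=\inf\{a/b:(a,b)\in\mathcal K,\ b\ge r\}.$$

**Theorem 1 (universal optimality).** There is a causal policy $\pi$, depending only on $(g,M,r)$ and deterministic if $g$ is nondecreasing, such that $T_n\ge rn$ for every $n$ and every delay sequence. For every admissible delay process:

1. Under $\pi$, $\ t^{-1}\int_0^tg(\Delta(s))\,ds\to\rho^*$ almost surely.
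2. Every causal policy, even one that knows the law, has $\liminf C_n/D_n\ge\rho^*$ almost surely on the event $\{\liminf T_n/n\ge r\}$.
3. If $M<\infty$, then $\pi$ solves (1), and the optimal value is $\rho^*$.

For the remaining results let $M=\infty$. A *schedule* is any sequence of waits with $D_n\to\infty$; it may depend on all future delays. Its cost is $J=\limsup C_n/D_n$. A superscript $\beta$ refers to the threshold policy $Z_i=(\beta-Y_i)_+$, where $\beta>0$.

Say that $g\not\equiv0$ has *order $p$* if $g$ is nondecreasing and $g(x)/x^p$ is nonincreasing on $(0,\infty)$. Such a $g$ is continuous and positive on $(0,\infty)$. Nondecreasing concave penalties, including linear age, have order 1.

**Theorem 2 (arbitrary delays).** For every delay sequence and every schedule:

1. If $g$ has order 1, then $\inf_\beta J^\beta\le\frac{3\sqrt3}{4}J$.
2. If $g$ has order $p\ge1$, then $\inf_\beta J^\beta\le e(p+1)J$.
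3. If $g$ has order 1 and $D_n^\beta=D_n$, then $C_n^\beta\le\frac43C_n+\frac12\beta g(\beta)$.

**Theorem 3 (sharp prophet inequalities).** For admissible delays, almost surely, every schedule with $\liminf T_n/n\ge r$ satisfies $\rho^*\le cJ$, with $c$ as follows.

| Penalty | Constraint | $c$ | Best possible constant |
|---|---|---|---|
| order 1 | $r=0$ | $3\sqrt3/4$ | $3\sqrt3/4$ |
| order 1 | any $r$ | $4/3$ | $4/3$ |
| order $p\ge1$ | $r=0$ | $e(p+1)$ | $(1+o(1))ep$ as $p\to\infty$ |

Thus $\pi$ achieves these factors without knowing the law. The lower bounds hold against all causal policies, already for known two-state Markov chains with $g(x)=x$ in the first two rows and $g(x)=x^p$ in the third.

Theorem 1 cannot hold for all delay sequences with a deterministic policy:

**Proposition 4.** Let $g(x)=x$ and $r=0$. For every deterministic causal policy there is a $\{0,1\}$-valued delay sequence on which $\limsup C_n/D_n>0$ but $\inf_\beta J^\beta=0$.

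Theorem 1 gives no convergence rate, so it does not replace the i.i.d. rate in [7]. We do not treat feedback delay or preemption.

**Credit for methods.** Aggregating finite-memory rules to handle ergodic data comes from universal prediction [11,12]; a constrained version appears in [13]. We also use Dinkelbach's linearization of a ratio [14] and Neely's virtual queues (see [10]). Here these must handle a ratio objective and a constraint together, with only first moments and no known bound on the multiplier.

We use one quoted bound [15, Theorem 2.2]. For $N$ experts, $n$ rounds and losses in an interval of length $R$, exponential weights with rate $R^{-1}\sqrt{8\ln N/n}$ has total weighted loss at most that of the best expert plus $R\sqrt{n\ln N/2}$.

## 3. Proof of Theorem 1

Fix $m_0\in(r,M)$. Put $\delta=m_0-r$ and $a_0=\mathbb Eq_0(m_0)$.

### 3.1 Duality and the lower bound

For $m_0\le m\le M$, define $\mathcal K_m$ and $\rho_m^*$ as above, with the restriction $Z\le m$.

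**Lemma 5.** There is $\theta\ge0$ such that $\nu=\rho_m^*+\theta$ satisfies $\nu\le a_0/\delta$ and
$$a-\nu b\ge-\theta r\qquad\text{for all }(a,b)\in\mathcal K_m.\tag{2}$$
If $g\ge a_0/\delta$ on $[m,\infty)$, then $\rho_m^*=\rho^*$.

*Proof.* The convex set $\{(a-\rho_m^*b,\ r-b):(a,b)\in\mathcal K_m\}$ misses the open negative quadrant. Separation gives $\mu,\theta\ge0$, not both zero, with
$$\mu(a-\rho_m^*b)+\theta(r-b)\ge0\quad\text{on }\mathcal K_m.$$
The constant wait $m_0$ has $b-r\ge\delta$, so $\mu>0$. Normalizing $\mu=1$ gives (2). The same constant wait gives $a_0\ge\rho_m^*b+\theta(b-r)\ge\nu\delta$.

If $g\ge a_0/\delta\ge\nu$ on $[m,\infty)$, replacing $Z$ by $Z\wedge m$ does not increase $q_0(Z)-\nu Z$. Hence (2) holds on all of $\mathcal K$, which gives $\rho^*\ge\rho_m^*$. The reverse inequality is trivial. ∎

Take $\theta,\nu$ for $m=M$. Define $\bar q_i(z)=\mathbb E[q_i(z)\mid\mathcal F_i]$ using the shifts of one regular conditional law of $Y_1$ given $\mathcal F_0$. Almost surely, $\bar q_i$ is finite and continuous in $z$. Put
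$$\varphi_i=\inf_{z}\{\bar q_i(z)-\nu(Y_i+z)\},$$
where it suffices to take rational $z\in[0,M]$. This sequence is stationary and ergodic, and it is bounded above by an integrable one. A minimum over finitely many $z$ is attained by a bounded $\mathcal F_0$-measurable wait. So (2) and monotone convergence give $\mathbb E\varphi_0\ge-\theta r$.

Consider any causal policy, and let $\mathcal H_i$ be generated by $\mathcal F_i$ and its seed. We bound $C_n-\nu T_n$ from below. In case (II) we first replace $Z_i$ by $Z_i\wedge m$, where $g\ge\nu$ on $[m,\infty)$. This does not increase $C_n-\nu T_n$. In every case we can now write
$$q_i(Z_i)-\bar q_i(Z_i)=X_i-\mathbb E[X_i\mid\mathcal H_i],\qquad0\le X_i\le W_i,$$
with $W_i$ stationary, ergodic and integrable:

- In cases (I) and (II), take $X_i=q_i(Z_i)$, with $W_i=q_i(M)$ and $W_i=q_i(m)$ respectively.
- In case (III), take $X_i=G(Y_i+Z_i+Y_{i+1})-G(Y_i+Z_i)$ and $W_i=Y_{i+1}\sup g$.

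The averages of these differences tend to zero almost surely. Indeed, truncating $X_i$ at a constant $H$ gives bounded martingale differences, whose averages vanish. The remainder is at most $(W_i-H)_++\mathbb E[(W_i-H)_+\mid\mathcal F_i]$ in absolute value. The ergodic average of this bound is $2\mathbb E(W_0-H)_+$, which tends to zero as $H\to\infty$.

It follows that $C_n-\nu T_n\ge\sum_{i<n}\varphi_i-o(n)$, and therefore
$$C_n-\rho^*T_n\ge\theta(T_n-rn)-o(n)\quad\text{almost surely}.\tag{3}$$
Since $\liminf T_n/n\ge\mathbb EY_0>0$ and $D_n-T_n=o(n)$, part 2 follows. For $M<\infty$, taking expectations directly gives
$$\mathbb EC_n-\rho^*\mathbb ET_n\ge\theta(\mathbb ET_n-rn).$$
So the value of (1) is at least $\rho^*$.

### 3.2 The policy

**Experts.** Let $f_1\equiv m_0$. Let $f_2,f_3,\dots$ enumerate the $[0,M]$-valued step functions of finitely many recent delays, with finitely many rational boxes and rational values. Missing initial delays are set to zero, which affects each expert only finitely often. For finite $m\le M$, every $\mathcal F_0$-measurable $Z\in[0,m]$ is a limit in probability of experts with values in $[0,m]$.

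**Blocks and caps.** For $j\ge1$, put $n_j=j(j-1)/2$ and $I_j=\{n_j,\dots,n_{j+1}-1\}$, so $|I_j|=j$. In block $j$, waits are capped at $m_j$:

- In case (I), $m_j=M$.
- In case (II), $m_j$ is the least integer $m\ge m_0$ with $g\ge A_j/\delta$ on $[m,\infty)$. Here $A_1=1$ and $A_j=1+\max_{1\le n\le n_j}n^{-1}\sum_{i<n}q_i(m_0)$.
- In case (III), $m_j=m_0+\ln j$.

We first define *proposed* waits. Until Step 4, the symbols $Z_i,C_n,T_n$ refer to these proposals. Write $t_j=T_{n_j}$.

**Multipliers.** Let $r_j=r+\frac\delta2j^{-1/10}$. Define the debt by
$$U_1=0,\qquad U_{j+1}=U_j+\sum_{i\in I_j}\bigl(r_j-(Y_i\wedge\ln j)-Z_i\bigr).$$
At the start of block $j$, compute
$$\theta_j=\frac{(U_j)_+}{j^{3/2}},\qquad\Phi_j=\frac{(U_j)_+^2}{2j^{3/2}},\qquad\rho_j=\frac{C_{n_j}+\Phi_j}{1+t_j},\qquad\nu_j=\rho_j+\theta_j.$$

**Proposals.** For $i\in I_j$ and $k\le j$, let $z_{ik}=f_k(Y_i,Y_{i-1},\dots)\wedge m_j$. Restart exponential weights on these $j$ experts, with losses
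$$\ell_i(z)=\min\{q_i(z)-q_i(0),\ j^{1/4}\}-\nu_jz.$$
The losses lie in an interval of length $R_j=j^{1/4}+\nu_jm_j$. The whole function $\ell_i$ is known once $Y_{i+1}$ is observed, so the weights $p_{ik}$ are causal.

If $g$ is nondecreasing, propose $Z_i=\sum_kp_{ik}z_{ik}$. Otherwise, propose $z_{ik}$ with probability $p_{ik}$, using fresh randomness.

**Actual waits.** The policy $\pi$ waits
$$Z_i'=\max\{Z_i,\ r(i+1)-T_i'-Y_i\},\qquad T_n'=\sum_{i<n}(Y_i+Z_i').$$
By induction $T_n'\ge rn$ for all $n$. The second entry in the maximum is therefore at most $r<M$, so these waits are allowed.

### 3.3 Analysis

Call a nonnegative sequence $(\varepsilon_j)$ *negligible* if $\sum_{j\le N}\varepsilon_j=o(N^2)$.

**Lemma 6.** Let $(X_i)$ be stationary, ergodic and integrable, and let $H_j\to\infty$. Almost surely, both
$$\sum_{i\in I_j}(X_i-H_j)_+\qquad\text{and}\qquad\Bigl|\sum_{i\in I_j}(X_i-\mathbb EX_0)\Bigr|$$
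are negligible.

*Proof.* For the first sequence, replace $H_j$ by a constant $H$, apply the ergodic theorem, and let $H\to\infty$.

For the second, assume $\mathbb EX_0=0$ and fix $d$. Put $\bar X_i=d^{-1}\sum_{h=0}^{d-1}X_{i+h}$ and $B_i=\sum_{h=0}^{d-1}|X_{i+h}|$. Then
$$\Bigl|\sum_{i\in I_j}X_i\Bigr|\le\sum_{i\in I_j}|\bar X_i|+B_{n_j}+B_{n_{j+1}}.$$
The boundary terms are negligible, because $B_{n_j}\le\sqrt j+\sum_{i\in I_j}(B_i-\sqrt j)_+$. The ergodic average of $|\bar X_i|$ is $\mathbb E|\bar X_0|$. It tends to zero as $d\to\infty$ by the $L^1$ ergodic theorem. ∎

All statements below hold almost surely, and constants may depend on the sample path. The symbol $\varepsilon_j$ denotes a negligible sequence that may change between lines.

In case (II), $A_j$ is nondecreasing, bounded, and eventually exceeds $a_0$. So $m_j$ is eventually a constant $m_\infty$, and $\rho^*_{m_\infty}=\rho^*$ by Lemma 5. In all cases $m_j=O(\ln j)$. Hence
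$$\liminf t_j/j^2>0,\qquad t_j=O(j^2\ln j),\qquad t_{j+1}-t_j=o(j^2).\tag{4}$$

Fix $\sigma>\rho^*$. There is a finite mixture of experts, each bounded by $m_j$ for all large $j$, whose pair $(a,b)\in\mathcal K$ satisfies
$$b\ge r,\qquad a<\sigma b.\tag{5}$$
To see this, choose a pair satisfying (5) in $\mathcal K_{\lim m_j}$. Mix in a little of the constant wait $m_0$ to make $b>r$. Then approximate each component by an expert and use dominated convergence.

**Step 1: regret in a block.** Put
$$\tau_j=\sum_{i\in I_j}\bigl(q_i(m_j)-q_i(0)-j^{1/4}\bigr)_+.$$
Since $q_i$ is nondecreasing, $\tau_j$ bounds the error from truncating the losses. It is negligible by Lemma 6 in cases (I) and (II), and eventually zero in case (III).

For all large $j$ and every $k\le j$,
$$\sum_{i\in I_j}[q_i(Z_i)-\nu_jZ_i]\le\sum_{i\in I_j}[q_i(z_{ik})-\nu_jz_{ik}]+\tau_j+2R_j\sqrt{j\ln j}.\tag{6}$$
For nondecreasing $g$, this follows from convexity of $q_i$ and the exponential-weights bound. In the randomized case, condition on all delays and all earlier blocks. By Hoeffding's inequality, the realized loss exceeds the weighted loss by $R_j\sqrt{j\ln j}$ with probability at most $j^{-2}$. Borel–Cantelli then gives (6).

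**Step 2: drift.** Define
$$\Gamma_j=(1+t_{j+1})(\rho_{j+1}-\rho_j)=\sum_{i\in I_j}[q_i(Z_i)-\rho_j(Y_i+Z_i)]+\Phi_{j+1}-\Phi_j.$$
The derivative of $x_+^2/2$ is 1-Lipschitz, and $|U_{j+1}-U_j|=O(j\ln j)$. Therefore
$$\Phi_{j+1}-\Phi_j\le\theta_j(U_{j+1}-U_j)+O(\sqrt j\ln^2j).$$
Combining this with (6) gives
$$\Gamma_j\le\sum_{i\in I_j}\Bigl[q_i(z_{ik})-\rho_j(Y_i+z_{ik})+\theta_j\bigl(r_j-(Y_i\wedge\ln j)-z_{ik}\bigr)\Bigr]+\varepsilon_j+j\gamma_j\nu_j,\tag{7}$$
where $\gamma_j=2m_j\sqrt{\ln j/j}\to0$.

Put $\Lambda=4(a_0+1)/\delta$. We use different comparators for large and small $\nu_j$.

- If $\nu_j>\Lambda$, take $k=1$. Since $m_0\ge\delta$ and $r_j-m_0\le-\delta/2$, Lemma 6 gives, for large $j$,
$$\Gamma_j\le j(a_0-\delta\nu_j/4)+\varepsilon_j\le-j+\varepsilon_j.$$
- If $\nu_j\le\Lambda$, average (7) over the mixture in (5). Both multipliers are at most $\Lambda$, so Lemma 6 and $r_j\to r$ give
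$$\Gamma_j\le j[a-\rho_jb+\theta_j(r-b)]+\varepsilon_j\le j(a-\rho_jb)+\varepsilon_j.$$

Let $\kappa=\min\{1,\sigma b-a\}>0$. We have found one negligible sequence such that, for all large $j$,
$$\Gamma_j\le aj+\varepsilon_j,\qquad\text{and}\qquad\Gamma_j\le-\kappa j+\varepsilon_j\ \text{ whenever }\rho_j\ge\sigma.\tag{8}$$

**Step 3: convergence.** Put $\omega_j=1/(1+t_{j+1})$. This sequence is nonincreasing. By (4), $\omega_j=O(j^{-2})$ and $\sum_jj\omega_j=\infty$. Let
$$V_s=\sup_{N\ge s}\Bigl(\sum_{j=s}^N(\varepsilon_j-\kappa j/2)\Bigr)_+.$$
For any $0<\eta<\kappa/4$ and all large $s$, the inner sum is at most $\eta N^2-\kappa(N^2-s^2)/4\le\eta s^2$. Thus $V_s=o(s^2)$.

Suppose $s$ is large and $\rho_j\ge\sigma$ for $s<j\le N$. Summation by parts and (8) give
$$\rho_{N+1}=\rho_s+\sum_{j=s}^N\omega_j\Gamma_j\le\rho_s+\omega_s[(a+\kappa)s+V_s]-\frac\kappa2\sum_{j=s}^Nj\omega_j.\tag{9}$$
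The last sum diverges as $N\to\infty$, while $\rho_{N+1}\ge0$. So $\rho_j<\sigma$ infinitely often.

Now apply (9) with $s$ the last index at most $N$ for which $\rho_s<\sigma$. The middle term tends to zero, so $\limsup\rho_j\le\sigma$. Since $\sigma>\rho^*$ was arbitrary, $\limsup\rho_j\le\rho^*$. By (4), $t_{j+1}/t_j\to1$, and hence
$$\limsup C_n/T_n\le\rho^*.$$

**Step 4: the actual waits.** Since $\rho_j$ is bounded, $\Phi_j=O(j^2\ln j)$. Thus $(U_j)_+=O(j^{7/4}\sqrt{\ln j})$. For large $j$,
$$t_j\ge\sum_{h<j}hr_h-U_j=rn_j+\frac\delta2\sum_{h<j}h^{9/10}-U_j\ge rn_{j+1}.$$
So $T_n\ge rn$ eventually. As $T_n'\ge T_n$, we get $Z_i'=Z_i$ for all but finitely many $i$.

The upper bound therefore holds for $\pi$, and (3) gives $C_n/T_n\to\rho^*$ under $\pi$. Also $D_n/T_n\to1$ and $D_{n+1}/D_n\to1$, because $Y_n=o(n)$ and $Z_n'=O(\ln n)$. This proves part 1.

If $M<\infty$, then $C_n/n$ and $T_n/n$ are dominated by the ergodic averages of $q_i(M)$ and $Y_i+M$. They are therefore uniformly integrable. Hence $(C_n-\rho^*T_n)/n\to0$ in $L^1$, and $\mathbb EC_n/\mathbb ET_n\to\rho^*$. With Section 3.1, this proves part 3. ∎

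## 4. Proof of Theorem 2

### 4.1 A telescoping inequality

Let $g$ be nondecreasing with $g(1)=1$. Fix $0<\beta\le1$ and $1\le\lambda\le c$, and define
$$v(y)=\int_y^\infty\bigl[\lambda(1-g(x))_+-(c-g(x))\mathbf 1_{x<\beta}\bigr]\,dx.$$
Then $v=0$ on $[1,\infty)$, and $v$ is nonnegative and nonincreasing on $[\beta,\infty)$. Almost everywhere on $(0,\beta)$,
$$v'=(c-1)-(\lambda-1)(1-g)\in[0,c-1].$$
In particular,
$$v(y)-v(0)\le(c-1)(y\wedge\beta).\tag{10}$$

**Lemma 7.** Suppose that
$$v(B)+\int_\beta^{\beta+B}(g-c)\le0\qquad(0\le B\le1),\tag{H1}$$
$$\int_0^{\beta+B}(g-c)\le\lambda\int_0^B(g-1)\qquad(B\ge1).\tag{H2}$$
Then, for all delays, all waits and all $n$,
$$C_n^\beta-cD_n^\beta\le\lambda(C_n-D_n)+(c-1)\beta.$$

*Proof.* Consider a step with delays $(Y_i,Y_{i+1})=(y,y')$. Any wait $z$ contributes to $C_n-D_n$ the amount
$$\int_y^{y+z+y'}(g-1)\ge\int_y^{y+y'}(g-1)_+-\int_y^\infty(1-g)_+.$$
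The threshold policy contributes $\int_y^{(y\vee\beta)+y'}(g-c)$ to $C_n^\beta-cD_n^\beta$. So the step contributes at most $v(y)+w(y,y')$ to $C_n^\beta-cD_n^\beta-\lambda(C_n-D_n)$, where
$$w(y,y')=\int_{y\vee\beta}^{(y\vee\beta)+y'}(g-c)-\lambda\int_y^{y+y'}(g-1)_+.$$

Condition (H1) at $B=0$ gives $v(0)\le0$. Define $u(y)=v(y)-v(0)\mathbf 1_{y<\beta}$. The properties of $v$ give
$$0\le u(y)\le(c-1)(y\wedge\beta).$$
It suffices to prove
$$v(y)+w(y,y')\le u(y)-u(y'),\tag{11}$$
since the right side telescopes.

If $y\ge\beta$, then $u(y)=v(y)$. Since $g-c-\lambda(g-1)_+\le1-c$, we have $w(y,y')\le-(c-1)y'\le-u(y')$. This proves (11).

If $y<\beta$, then $w(y,y')\le w(0,y')$, because $(g-1)_+$ is nondecreasing. So it suffices to show
$$v(0)+w(0,y')+u(y')\le0.$$
For $y'\le1$, this follows from (H1), since $v(0)+u(y')\le v(y')$. For $y'\ge1$, we have $u(y')=0$, and the inequality is exactly (H2). ∎

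### 4.2 Three choices of parameters

| Choice | Order of $g$ | $c$ | $\lambda$ | $\beta$ |
|---|---|---|---|---|
| A | 1 | $3\sqrt3/4$ | $9/8$ | $3(\sqrt3-1)/4$ |
| B | 1 | $4/3$ | $4/3$ | $2/3$ |
| C | $p\ge1$ | $e(p+1)$ | $(1+1/p)^{p+1}$ | $1/p$ |

In each row, $0<\beta\le1\le\lambda\le c$. Choices A and B also satisfy $\lambda=2c\beta-\beta^2$.

**(H2) for A and B.** Let $B\ge1$ and $s=g(B)/B\in(0,1]$. Then $g(x)\ge sx$ for $x\le B$, and $g(x)\le sx$ for $x\ge B$. The left side of (H2) minus the right side equals
$$\int_B^{B+\beta}g-(\lambda-1)\int_0^Bg-c\beta-(c-\lambda)B,$$
which is at most
$$s\Bigl[\beta B+\frac{\beta^2}2-\frac{(\lambda-1)B^2}2\Bigr]-c\beta-(c-\lambda)B.$$
This expression is affine in $s$ and negative at $s=0$. At $s=1$ it equals $-(B-3)^2/16$ for choice A and $-(B-2)^2/6$ for choice B. This proves (H2).

**(H1) for A and B.** For $B\le1$,
$$v(B)=\int_B^1\bigl[(\lambda-\mathbf 1_{x<\beta})(1-g(x))-(c-1)\mathbf 1_{x<\beta}\bigr]\,dx.$$
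Using $g(x)\ge x$ on $[0,1]$ and $\lambda=2c\beta-\beta^2$, we obtain $v(B)\le v_0(B)$, where
$$v_0(B)=\begin{cases}(c-\lambda)B+(\lambda-1)B^2/2,&0\le B\le\beta,\\ \lambda(1-B)^2/2,&\beta\le B\le1.\end{cases}$$
Since $g(x)\le\max\{x,1\}$, the left side of (H1) is at most
$$\psi(B)=v_0(B)-(c-1)B+\tfrac12(B+\beta-1)_+^2.$$
The function $\psi$ is convex on $[0,\beta]$ and on $[\beta,1]$, and $\psi(0)=0$. For choice A,
$$\psi(\beta)=\frac{862-501\sqrt3}{128}<0,\qquad\psi(1)=\frac{34-21\sqrt3}{16}<0.$$
For choice B, $\psi(\beta)=-5/54$ and $\psi(1)=-1/9$. This proves (H1).

**Choice C.** For $B\ge1$, we have $G(B+\beta)\le G((1+\beta)B)\le\lambda G(B)$. Together with $c\ge\lambda$, this gives (H2).

Since $g(x)\ge x^p$ on $[0,1]$,
$$v(0)\le\frac{\lambda p}{p+1}-(c-1)\beta\le e-(c-1)\beta=-(e-1)\beta.$$
Also $g\le e$ on $[0,1+\beta]$. By (10), the left side of (H1) is at most
$$-(e-1)\beta+(c-1)(B\wedge\beta)-(c-e)B\le0.$$

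### 4.3 Rescaling

Drop the normalization $g(1)=1$. For $\alpha>0$, apply Lemma 7 to the penalty $g(\alpha x)/g(\alpha)$, with time measured in units of $\alpha$. For each row of the table, this gives
$$C_n^{\alpha\beta}-c\,g(\alpha)D_n^{\alpha\beta}\le\lambda\bigl(C_n-g(\alpha)D_n\bigr)+(c-1)\alpha\beta\,g(\alpha).\tag{12}$$

Parts 1 and 2 are trivial if $J\ge\sup g$. Otherwise, (12) gives $J^{\alpha\beta}\le c\,g(\alpha)$ whenever $g(\alpha)>J$. Since $J\ge g(0+)$ and $g$ is continuous on $(0,\infty)$, we can take $g(\alpha)$ arbitrarily close to $J$. Choices A and C give parts 1 and 2.

For part 3, use choice B with $\alpha$ equal to $3/2$ times the given threshold. The duration terms cancel because $c=\lambda$. The additive term is bounded using $g(3x/2)\le3g(x)/2$. ∎

## 5. Proof of Theorem 3

### 5.1 Upper bounds

By the ergodic theorem, almost surely,
$$\frac{C_n^\beta}{n}\to a(\beta):=\mathbb Eq_0((\beta-Y_0)_+),\qquad\frac{D_n^\beta}{n}\to b(\beta):=\mathbb E[Y_0\vee\beta].$$
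By monotonicity and continuity, this holds for all $\beta>0$ simultaneously. The definition of $\rho^*$ gives $a(\beta)\ge\rho^*b(\beta)$ whenever $b(\beta)\ge r$. So the first and third rows follow from Theorem 2.

For the second row, assume $J<\infty$. Pass to a subsequence on which $D_n/n\to l\in[\max\{r,\mathbb EY_0\},\infty]$.

If $l<\infty$, fix $\varepsilon>0$ and choose a threshold $x\in(0,l+\varepsilon]$ with $b(x)=l+\varepsilon$. Inequality (12), with choice B and $\alpha=3x/2$, gives
$$\rho^*(l+\varepsilon)\le a(x)\le\tfrac43\bigl(Jl+\varepsilon g(3x/2)\bigr).$$
Letting $\varepsilon\to0$ gives $\rho^*\le\frac43J$.

If $l=\infty$, divide (12) by $D_n$. This gives $J\ge g(\alpha)$ for every $\alpha$, so $J\ge\sup g\ge\rho^*$.

### 5.2 Sharpness

For $k,B>0$, consider the stationary Markov chain on $\{0,B\}$ in which $B$ is always followed by $0$, and $0$ is followed by $B$ with probability $1/(k+1)$. The pairs $(0,0),(0,B),(B,0)$ have frequencies in the ratio $k:1:1$.

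Let the clairvoyant schedule wait one time unit between two zero delays, and not wait otherwise. Almost surely,
$$J=\frac{kG(1)+G(B)}{k+B},\qquad\frac{T_n}{n}\to\frac{k+B}{k+2}.\tag{13}$$

By the Markov property and convexity of $q_0$, replacing an $\mathcal F_0$-measurable wait $Z$ by $\mathbb E[Z\mid Y_0]$ preserves its mean and does not increase its cost. Averaging the components of a mixture has the same effect. It therefore suffices to use a fixed wait $x\ge0$ after delay $0$ and a fixed wait $z\ge0$ after delay $B$. Thus $\rho^*$ is the infimum of $P/L$ subject to $L\ge(k+2)r$, where
$$P=kG(x)+G(x+B)+G(B+z)-G(B),\qquad L=(k+1)x+B+z.$$
By Theorem 1, this value bounds every feasible causal policy from below.

**First row.** Take $g(x)=x$, $k=B=3$ and $r=0$. Then $J=1$. With $c=3\sqrt3/4$,
$$P-cL=2\bigl(x-c+\tfrac34\bigr)^2+(3-c)z+\tfrac12z^2\ge0.$$
Equality is attained, so $\rho^*/J=3\sqrt3/4$.

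**Second row.** Take $g(x)=x$, $k=B=2$ and $r=1$. By (13), the clairvoyant schedule is feasible and $J=3/4$. For $L\ge4$,
$$P-L=\tfrac13(L-4)+\tfrac32\bigl(x-\tfrac23\bigr)^2+\tfrac23z+\tfrac12z^2\ge0.$$
Equality holds at $x=2/3$, $z=0$. So $\rho^*=1$ and $\rho^*/J=4/3$.

**Third row.** For $p\ge2$, take $g(x)=x^p$, $r=0$, $B=p^{3/p}$ and $k=B(p^3-p-1)/p$. Then $J=1$, and $k\sim p^2$ as $p\to\infty$. Since $G(B+z)-G(B)\ge p^3z$,
$$\frac PL\ge\min\Bigl\{p^3,\ \frac{(x+B)^{p+1}}{(p+1)((k+1)x+B)}\Bigr\}.$$
For $h,s>0$, minimizing over $s$ shows that $(h+s)^{p+1}/s\ge(p+1)(1+1/p)^ph^p$. Take $h=kB/(k+1)$ and $s=x+B/(k+1)$. The second entry in the minimum is then at least
$$\Bigl(1+\frac1p\Bigr)^p\Bigl(\frac k{k+1}\Bigr)^p\frac{p^3}{k+1}=(1+o(1))\,ep.$$
This matches the upper bound asymptotically. In particular, no finite constant works for all nondecreasing penalties. ∎

## 6. Proof of Proposition 4

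Build the delays in phases $s=1,2,\dots$. In phase $s$, append zeros until the current index $n\ge1$ is at least $s$ times the total length of the earlier phases and $D_n\le n/s$. Then append $\lceil n/s\rceil$ ones.

Suppose some phase $s$ never ends. Then $D_n>n/s$ eventually. Cauchy–Schwarz gives $C_n\ge(D_n-O(1))^2/(2n)$, so $\limsup C_n/D_n\ge1/(2s)$.

Suppose instead that every phase ends. Each run of ones, including the waits before its updates, lasts at least as long as all the preceding time. The average age during that run is at least $1/2$. Hence $\limsup C_n/D_n\ge1/4$.

In both cases the ones have density zero, so $J^\beta=\beta/2$ for every $\beta>0$. ∎
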